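# Wood's conjecture on large cliques in graphs with no $K_t$ minor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wood conjectured in 2016 that there is a constant $\lambda<1$ such that, for all $r\ge\lambda t$, the $(t-2)$-trees maximise the number of $r$-cliques among $n$-vertex graphs with no $K_t$ minor. We prove this conjecture, in the stronger form in which only subdivisions of $K_t$ are forbidden, and show that $(t-2)$-trees are the only extremal graphs. For minors, we also show that $r/t=(\sqrt5-1)/2$ is the threshold for Wood's bound to hold up to a constant factor.

## 1. Introduction

Graphs are finite and simple. Let $c_r(G)$ be the number of $r$-cliques of $G$. Let $f(n,t,r)$ be the maximum of $c_r(G)$ over $n$-vertex graphs with no $K_t$ minor.

An *$\ell$-tree* is obtained from $K_\ell$ by repeatedly adding a vertex whose neighbourhood is an $\ell$-clique. An $n$-vertex $(t-2)$-tree has no $K_t$ minor, and its number of $r$-cliques is
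$$F_{t,r}(n)=\binom{t-2}{r}+(n-t+2)\binom{t-2}{r-1}.$$

**Conjecture (Wood [9, Conjecture 20]).** There is $\lambda\in[1/3,1)$ such that $f(n,t,r)\le F_{t,r}(n)$ for all $t\ge3$, $r\ge\lambda t$ and $n\ge t-1$.

### Previous results

Wood [9] determined $f(n,t,r)$ for $t\le9$. For general $t$ he proved the conjectured bound when $r=t-1$.

The best general result is due to Shi and Wei [7]. For $t-r\gg\log t$ they determined $f(n,t,r)/n$ up to a factor $1+o(1)$ in the exponent. This gives an asymptotic form of the conjecture for $\lambda>2/3$, with an error factor $2^{o(t)}$. They also showed that the conjectured bound fails for $\lambda<0.553$, and they left the exact conjecture open.

Related work bounds the total number of cliques when a minor, subdivision or immersion is forbidden (Fox and Wei [1, 2]), and the total number of maximal cliques (Hou and Zhao [3]).

### New results

**Theorem 1.** Let $\lambda=1-10^{-15}$, $t\ge3$, $\lambda t\le r\le t-1$ and $n\ge t-1$. Every $n$-vertex graph $G$ with no subdivision of $K_t$ satisfies $c_r(G)\le F_{t,r}(n)$, with equality if and only if $G$ is a $(t-2)$-tree.

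A graph with no $K_t$ minor has no $K_t$-subdivision, and for $r\ge t$ both sides of the inequality vanish. So **Theorem 1 proves Wood's conjecture**.

It also gives the exact answer, in the same range, for graphs with no weak or no strong $K_t$-immersion. Indeed, a subdivision is an immersion, and the join of $K_{t-2}$ with an independent set is a $(t-2)$-tree with no $K_t$-immersion.

We have not optimised $\lambda$. The second theorem indicates where the true threshold should lie. Put $\lambda_0=(\sqrt5-1)/2=0.618\ldots$

**Theorem 2.**

(a) For every $\mu\in(\lambda_0,1)$ there is $C(\mu)$ such that $f(n,t,r)\le C(\mu)F_{t,r}(n)$ whenever $t\ge3$, $\mu t\le r\le t-1$ and $n\ge t-1$.

(b) If $t\to\infty$ and $r/t\to\mu\in(0,\lambda_0)$, then $\inf_{n\ge2t}f(n,t,r)/F_{t,r}(n)\to\infty$.

Part (a) replaces the error factor $2^{o(t)}$ by a constant and needs no lower bound on $t-r$. Part (b) shows that no $\lambda<\lambda_0$ works in Wood's conjecture.

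### Method

We adapt the deletion method of Zhao and Peng [10] for graphs with a forbidden tree. They compare the number of cliques lost in a deletion with the increment of the conjectured extremal function. A missing edge in a neighbourhood gives a strict deficit, which identifies the extremal graphs. An embedding theorem bounds the degrees in the part of the graph that cannot be deleted cheaply.

In our problem no such degree bound holds, and two lemmas take its place. Lemma 3 covers all cliques by at most $n$ sets, each lying in a subgraph whose connectivity matches the size of the set. Lemma 5 shows that such a set has only $2^{O(j)}$ maximal cliques of order $t-j$, independently of $t$.

### Notation and tools

A *non-edge* is a pair of distinct non-adjacent vertices, and a vertex is not its own non-neighbour. For $W\subseteq V(G)$, let $\omega(W)$ and $c_r(W)$ be the clique number and the number of $r$-cliques of $G[W]$. A $\kappa$-connected graph has more than $\kappa$ vertices.

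We use Menger's theorem, the fan lemma and the following facts.

* **(T1)** (Thomas and Wollan [8].) Every $10\ell$-connected graph is $\ell$-linked: for any $2\ell$ distinct vertices $x_1,y_1,\dots,x_\ell,y_\ell$, there are disjoint paths joining each $x_i$ to $y_i$.
* **(T2)** (Zykov [11].) Among $N$-vertex graphs with clique number $\omega$, the number of $r$-cliques is maximised by a complete $\omega$-partite graph.
* **(T3)** (Standard.) An $\ell$-tree with at least $\ell+2$ vertices is $\ell$-connected. It has two non-adjacent vertices whose neighbourhoods are $\ell$-cliques.
* **(T4)** A graph with $k+m$ vertices and a $k$-clique $Q$ has at most $2^m$ maximal cliques. Indeed, a maximal clique $K$ is determined by $K\setminus Q$, since $K\cap Q$ consists of the vertices of $Q$ adjacent to all of $K\setminus Q$.

## 2. Anchored sets

Call $U\subseteq V(G)$ **anchored** if it is contained in a $(|U|-1)$-connected subgraph of $G$. The next proof is a variant of Mader's separation argument [4].

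**Lemma 3.** Let $G$ have $n>\kappa\ge0$ vertices. There is a family of at most $n-\kappa$ vertex sets such that:

* every clique of $G$ lies in one of the sets;
* each set either has exactly $\kappa+1$ vertices, or is anchored and has more than $\kappa+1$ vertices.

*Proof.* We use induction on $n-\kappa$. If $n=\kappa+1$, take $V(G)$. Now let $n\ge\kappa+2$.

If $G$ is $(\kappa+1)$-connected, apply the induction hypothesis with $\kappa+1$ in place of $\kappa$. The resulting sets of size $\kappa+2$ are anchored by $G$ itself.

Otherwise, some set of at most $\kappa$ vertices separates two vertices $x$ and $y$. Enlarge it to a set $S$ of exactly $\kappa$ vertices avoiding $x$ and $y$. Then $V(G)=X\cup Y$, where $X\cap Y=S$, both $X\setminus S$ and $Y\setminus S$ are nonempty, and no edge joins these two sets. Every clique lies in $X$ or in $Y$. Induction applied to $G[X]$ and $G[Y]$ gives at most $(|X|-\kappa)+(|Y|-\kappa)=n-\kappa$ sets. ∎

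**Lemma 4.** Let $G$ have no $K_t$-subdivision, and let $U$ be anchored with $|U|=t+M$, where $M\ge0$. Then

(a) $\omega(U)\le t-2$;

(b) every $t$-subset of $U$ contains at least $M/10$ non-edges.

*Proof.* Let $G'$ be a $(t+M-1)$-connected subgraph containing $U$. We may take $G'$ to be induced.

(a) A $(t-1)$-clique of $G'$, together with a fan to it from another vertex, would form a $K_t$-subdivision.

(b) Suppose a $t$-set $Z\subseteq U$ has $\ell<M/10$ non-edges. Then $\ell\ge1$ and $10\ell\le M-1$. The graph $G'-Z$ is $(M-1)$-connected, so it is $\ell$-linked by (T1).

Each vertex of $Z$ has at least $M\ge2\ell$ neighbours in $G'-Z$. For each non-edge $xy$ of $Z$, choose a neighbour of $x$ and a neighbour of $y$ in $G'-Z$, with all $2\ell$ choices distinct. Linking these pairs gives a $K_t$-subdivision with branch vertices $Z$, a contradiction. ∎

## 3. Counting maximal cliques

The bound in the next lemma does not depend on $k$. Its averaging step is related to Nagy's recursion for multiply dominating independent sets [6].

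**Lemma 5.** Fix an integer $j\ge1$ and a real $P>0$, and put
$$g(m)=\frac{jm}{P}+j\sqrt{\frac{2m}{P}},\qquad T(m)=2^je^{g(m)}.$$
Let $k,m\ge0$, and let $H$ be a graph on $k+m$ vertices in which every set of $k+j$ vertices contains at least $P$ non-edges. Then $H$ has at most $T(m)$ maximal cliques of order $k$.

*Proof.* We use induction on $k+m$. Let $\mathcal K$ be the family of maximal cliques of order $k$, and assume it is nonempty. The case $k=0$ is trivial, and the case $m\le j$ follows from (T4). So let $k\ge1$ and $m>j$. Put
$$\alpha=\frac jP,\qquad\beta=\frac{j}{\sqrt{2mP}},\qquad s=\alpha+\beta=g'(m).$$
Since $g$ is concave, $T(m-d)\le e^{-sd}\,T(m)$ for $0\le d\le m$.

For a vertex $u$, let $\bar d(u)$ be its number of non-neighbours, and let $\mathcal K_u=\{K\in\mathcal K:u\in K\}$. Deleting $u$ from the members of $\mathcal K_u$ gives distinct maximal $(k-1)$-cliques of $H[N(u)]$. This graph has $(k-1)+(m-\bar d(u))$ vertices. Each of its $(k-1+j)$-sets has at least $P$ non-edges, since adding $u$ creates none. If $\bar d(u)>m$, then $\mathcal K_u$ is empty.

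The members of $\mathcal K\setminus\mathcal K_u$ are maximal cliques of $H-u$. Induction therefore gives
$$|\mathcal K_u|\le e^{-s\bar d(u)}\,T(m),\qquad|\mathcal K\setminus\mathcal K_u|\le e^{-s}\,T(m).\tag{1}$$

*Case 1: some $u$ has $\bar d(u)\ge s^{-2}$.* By (1) and the inequality $e^{-x}\le1/(1+x)$,
$$\frac{|\mathcal K|}{T(m)}\le e^{-1/s}+e^{-s}\le\frac{s}{1+s}+\frac1{1+s}=1.$$

*Case 2: every $u$ has $\bar d(u)<s^{-2}$.* Fix $K\in\mathcal K$ and let $E=\sum_{u\in K}\bar d(u)$. There are exactly $E$ non-edges between $K$ and the other $m$ vertices, and at most $m/(2s^2)$ non-edges among those $m$ vertices. Add a uniformly random $j$-subset of them to $K$. Taking the expected number of non-edges gives
$$P\le\frac jmE+\frac{j^2}{m^2}\cdot\frac{m}{2s^2}.$$
Dividing by $P$,
$$1\le\frac{\alpha E}{m}+\frac{\beta^2}{s^2}\le\frac{\alpha E}{m}+\frac\beta s=\frac{\alpha E}{m}+1-\frac\alpha s.$$
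Thus $sE\ge m$, and so $\sum_{u\in K}e^{s\bar d(u)}\ge k+sE\ge k+m$. Summing over $K\in\mathcal K$ and using (1),
$$(k+m)|\mathcal K|\le\sum_{u\in V(H)}e^{s\bar d(u)}|\mathcal K_u|\le(k+m)\,T(m).\qquad∎$$

**Corollary 6.** Let $G$ have no $K_t$-subdivision, and let $U$ be anchored with $|U|\ge t$. For $1\le j\le t$, the graph $G[U]$ has at most $2^{23j}$ maximal cliques of order $t-j$.

*Proof.* Write $|U|=t+M$ and $m=M+j$. If $M\le22j$, use (T4). Otherwise apply Lemma 5 with $k=t-j$ and $P=M/10$, as Lemma 4(b) permits. Here $m/P<10.46$, so
$$g(m)<\big(10.46+\sqrt{20.92}\big)j<15.1j<22j\ln2.\qquad∎$$

## 4. Proof of Theorem 1

Put
$$B=\binom{t-2}{r-1}>0,\qquad\eta=\frac{t-1-r}{r}\le\frac{1-\lambda}{\lambda}<2^{-47}.$$
Then $\binom{t-2}{r}=\eta B$, so $F_{t,r}(n)=(n-t+2+\eta)B$. The increment of the extremal function is $B$. We first show that two kinds of loss are smaller than $B$.

**Anchored sets.** For $r\le N\le t-2$ we have $\binom{N-1}{r}/\binom Nr=(N-r)/N\le\eta$. Hence $\binom{t-j}{r}\le\eta^{j-1}B$ for $2\le j\le t-r$.

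Let $U$ be anchored with $|U|\ge t$. Every $r$-clique of $G[U]$ lies in a maximal clique of $G[U]$. By Lemma 4(a) and Corollary 6,
$$c_r(U)\le B\sum_{j\ge2}2^{23j}\eta^{j-1}=\frac{2^{46}\eta}{1-2^{23}\eta}\,B<B.\tag{2}$$

**Deficient neighbourhoods.** Suppose $v$ has degree at most $t-2$ and $N(v)$ is not a $(t-2)$-clique. Either $|N(v)|\le t-3$, or $N(v)$ contains a non-edge, and every clique in $N(v)$ avoids one of its ends. In both cases,
$$c_r(G)-c_r(G-v)\le2\binom{t-3}{r-1}=2\,\frac{t-1-r}{t-2}\,B\le2\eta B.\tag{3}$$

We now prove the following statement by induction on $n\ge t-1$. It implies the theorem.

> $(*)$ If $G$ has $n$ vertices, has no $K_t$-subdivision and is not a $(t-2)$-tree, then $c_r(G)<(n-t+2)B$.

If $n=t-1$, then $G$ is not complete. Deleting a vertex of degree at most $t-3$ and using (3) gives $c_r(G)\le\binom{t-2}{r}+2\eta B=3\eta B<B$.

Let $n\ge t$. By induction, every subgraph with $n'$ vertices, where $t-1\le n'<n$, has at most $F_{t,r}(n')$ cliques of order $r$.

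**Case 1: some vertex $v$ has degree at most $t-2$.** If $N(v)$ is a $(t-2)$-clique, then $G-v$ is not a $(t-2)$-tree. Hence $c_r(G)=c_r(G-v)+B<(n-t+2)B$. Otherwise (3) gives
$$c_r(G)\le F_{t,r}(n-1)+2\eta B=(n-t+1+3\eta)B<(n-t+2)B.$$

**Case 2: $G$ has minimum degree at least $t-1$ but is not $(t-1)$-connected.** Let $S$ be a minimum separating set, so $|S|\le t-2$. Write $V(G)=X\cup Y$, where $X\cap Y=S$ and no edge joins the nonempty sets $X\setminus S$ and $Y\setminus S$. The degree condition gives $t\le|X|,|Y|<n$.

If $|S|\le t-3$, then
$$c_r(G)\le F_{t,r}(|X|)+F_{t,r}(|Y|)\le(n-t+1+2\eta)B<(n-t+2)B.$$

Let $|S|=t-2$. We claim that $G[X]$ is not a $(t-2)$-tree. Suppose it is, and take non-adjacent vertices $x,y$ as in (T3). They have degree $t-2$ in $G[X]$, so both lie in $S$. Let $Q$ be the neighbourhood of $x$ in $G[X]$.

There are $t-2$ internally disjoint $x$–$y$ paths in $G[X]$, and each contains exactly one vertex of $Q$. Since $S$ is a minimum separating set, $x$ and $y$ have neighbours in every component of $G-S$. So there is also an $x$–$y$ path with interior in $Y\setminus S$. These paths and the clique $Q\cup\{x\}$ form a $K_t$-subdivision with branch vertices $Q\cup\{x,y\}$. This proves the claim.

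By symmetry, $G[Y]$ is not a $(t-2)$-tree either. Applying $(*)$ to both sides,
$$c_r(G)<(|X|-t+2)B+(|Y|-t+2)B=(n-t+2)B.$$

**Case 3: $G$ is $(t-1)$-connected.** Apply Lemma 3 with $\kappa=t-1$. It covers the cliques by at most $n-t+1$ sets of size at least $t$. All of them are anchored, those of size $t$ by $G$ itself. By (2), $c_r(G)<(n-t+1)B$.

This proves $(*)$ and Theorem 1. ∎

## 5. Proof of Theorem 2

### 5.1 A finer covering for minors

Let $\Delta(W)$ be the maximum degree of the complement of $G[W]$. Part (a) of the next lemma is essentially due to Fox and Wei [1]. Part (b) uses dominating branch sets, as in [7].

**Lemma 7.** Let $G$ have no $K_t$ minor, and let $W\subseteq V(G)$ be nonempty.

(a) $|W|+\omega(W)\le2t+\Delta(W)^2$.

(b) Let $j\ge2$. If $W$ contains a $(t-j)$-clique and $u=|W|-(t-j)\ge8j\log_2j$, then $\Delta(W)>u/6$.

*Proof.* (a) Write $\Delta=\Delta(W)$, and let $Q$ be a maximum clique in $W$. In $W\setminus Q$, choose a maximal collection of disjoint pairs whose two vertices are at distance more than two in the complement of $G[W]$. The unpaired vertices of $W\setminus Q$ are pairwise within distance two, so there are at most $\Delta^2+1$ of them.

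Each chosen pair is an edge of $G$ that dominates $W$. So these pairs and the vertices of $Q$ form a complete minor. Hence $\omega(W)+\frac12(|W|-\omega(W)-\Delta^2-1)\le t-1$, which gives (a).

(b) The hypothesis implies $u\ge16$ and $u\ge2j\log_2u$. Suppose $\Delta(W)\le u/6$, and let $Q\subseteq W$ be a $(t-j)$-clique. We construct $j$ disjoint connected subsets of $W\setminus Q$, each dominating $W$ and having at most $\log_2u$ vertices. Together with $Q$ they give a $K_t$ minor, a contradiction.

While fewer than $j$ sets have been built, at least $u/2+1$ vertices of $W\setminus Q$ are unused. Choose one, $v$. Its set $Y$ of unused neighbours in $W\setminus Q$ has size at least $u/3$.

Each non-neighbour of $v$ in $W$ is adjacent to at least half of $Y$. By averaging, we can repeatedly choose a vertex of $Y$ adjacent to at least half of the non-neighbours of $v$ not yet dominated. After at most $1+\log_2(u/6)$ choices, none remains. The chosen vertices and $v$ form the next set. ∎

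**Lemma 8.** There is an absolute constant $C_0$ with the following property. Let $G$ have no $K_t$ minor, let $U$ be anchored with $|U|\ge t$, and let $2\le j\le t-1$. Then there is a family $\mathcal W_j$ of at most $\exp(C_0j^{3/4})$ subsets of $U$ such that every $(t-j)$-clique in $U$ lies in a member, and each member $W$ satisfies
$$\omega(W)\ge t-j,\qquad|W|+\omega(W)\le2t+j^{2/3}.\tag{4}$$

*Proof.* Put $k=t-j$ and $|U|=t+M$.

**Case 1: $M<2000j^3$.** We use a form of the peeling process of [1]. Starting from $U$, process each set $W$ as follows.

* If $W$ has no $k$-clique, discard it.
* Otherwise, if $\Delta(W)\le j^{1/3}$, put $W$ in $\mathcal W_j$.
* Otherwise, choose $v\in W$ with $\Delta(W)$ non-neighbours in $W$. Process both $W\setminus\{v\}$ and $W\cap N[v]$, where $N[v]=N(v)\cup\{v\}$. Call the step to the second set *heavy*.

Every clique in $W$ lies in one of the two new sets, so every $k$-clique is covered. Lemma 7(a) gives (4).

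Consider a sequence of steps leading to a member of $\mathcal W_j$. The quantity $u=|W|-k$ starts at $m=M+j=O(j^3)$, decreases at every step and stays nonnegative. So there are at most $m$ steps.

While $u\ge8j\log_2j$, a heavy step multiplies $u$ by at most $5/6$, by Lemma 7(b). Every heavy step decreases $u$ by more than $j^{1/3}$. Hence the number of heavy steps is at most some $b=O(j^{2/3}\log j)$. The positions of the heavy steps determine the final set, so
$$|\mathcal W_j|\le(m+1)^b=\exp\big(O(j^{2/3}\log^2j)\big)=\exp\big(O(j^{3/4})\big).$$

**Case 2: $M\ge2000j^3$.** Put $a=M/(20j)\ge100j^2$. For a $k$-clique $Q\subseteq U$, let $W(Q)$ be the set of vertices of $U$ with at most $a$ non-neighbours in $Q$. It contains $Q$.

If $W(Q)$ had $j$ further vertices, we would obtain a $t$-set with at most $ja+\binom j2<M/10$ non-edges, contrary to Lemma 4(b). Thus $|W(Q)|<t$, and $W(Q)$ satisfies (4).

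Let $\mathcal F$ be a maximal family of $k$-cliques in $U$ such that $|K\setminus K'|>a$ for distinct $K,K'\in\mathcal F$. For every $k$-clique $K\subseteq U$, some $Q\in\mathcal F$ has $|Q\setminus K|\le a$, and then $K\subseteq W(Q)$. Take $\mathcal W_j=\{W(Q):Q\in\mathcal F\}$. It suffices to prove $|\mathcal F|<42j$.

We first claim that
$$|(K\cap K')\setminus Q|<j\qquad\text{for all }K,K',Q\in\mathcal F\text{ with }K\ne K'.\tag{5}$$
Suppose instead that $A\subseteq(K\cap K')\setminus Q$ has $j$ vertices. The set $D=(K\cup K')\setminus A$ has at least $k$ vertices, each adjacent to all of $A$. Let $G'$ be a $(t+M-1)$-connected subgraph containing $U$. Then $G'-A$ is $k$-connected, so it contains $k$ disjoint $Q$–$D$ paths, some possibly trivial. These paths are pairwise adjacent through $Q$, and each is adjacent to every vertex of the clique $A$. This is a $K_t$ minor, so (5) holds.

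Now suppose $\mathcal F$ has distinct members $K_1,\dots,K_L$, where $L=42j$. Put $S=K_1\cap K_2$ and $z=k-|S|>a$. Each set $K_i\setminus S$ has at least $z$ vertices. By (5) with $Q=K_1$ and $Q=K_2$, any two of these sets share fewer than $2j$ vertices. Since $Lj<z/2$, their union has size at least
$$Lz-L^2j>Lz/2=21jz.$$
But the union lies in $U\setminus S$, and $|U\setminus S|=M+j+z<20jz+2z\le21jz$. This contradiction completes the proof. ∎

### 5.2 Counting inside one set

**Lemma 9.** Let $h/2\le r<h$ be integers, and put $p=r/h$ and $q=1-p$. If $H$ has $N\le5h$ vertices and clique number $\omega$, then
$$c_r(H)\le13\,q^{h-\omega}(1+p)^{N-\omega}\binom hr.$$

*Proof.* We may assume $\omega\ge r$. By (T2), we may also assume that $H$ is complete multipartite, with part sizes $a_1,\dots,a_\omega\ge1$. With $x=p/q$,
$$c_r(H)=x^{-r}\,\Pr(X=r)\prod_i(1+a_ix),\tag{6}$$
where $X$ is a sum of independent Bernoulli variables with means $a_ix/(1+a_ix)$. We bound the three factors.

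First, the standard estimate $\binom hrp^rq^{h-r}\ge(8hpq)^{-1/2}$ (see [5, Ch. 10, Lemma 7]) gives
$$x^{-r}\le q^h\sqrt{8hpq}\,\binom hr.$$

Second, the $i$th Bernoulli variable has variance $v_i=a_ix/(1+a_ix)^2\ge pq/a_i$. By the Cauchy–Schwarz inequality, $\sigma^2=\sum_iv_i\ge pq\,\omega^2/N$. For $|\xi|\le\pi$, the characteristic function $\varphi$ of $X$ satisfies
$$|\varphi(\xi)|^2=\prod_i\big(1-4v_i\sin^2(\xi/2)\big)\le e^{-4\sigma^2\xi^2/\pi^2}.$$
Fourier inversion gives
$$\Pr(X=r)\le\frac1{2\pi}\int_{\mathbb R}e^{-2\sigma^2\xi^2/\pi^2}\,d\xi\le\frac1\sigma\le\frac{\sqrt N}{\omega\sqrt{pq}}.$$

Third, $1+a_ix=(1+(a_i-1)p)/q\le(1+p)^{a_i-1}/q$. So the product in (6) is at most $q^{-\omega}(1+p)^{N-\omega}$.

Multiply the three bounds and use $\sqrt{8hN}/\omega\le2\sqrt{40}<13$. ∎

### 5.3 The upper bound

Define
$$\rho(p)=(1-p)(1+p)^2=1+p(1-p-p^2).$$
Then $\rho>1$ on $(0,\lambda_0)$, and $\rho$ decreases strictly from $1$ to $0$ on $[\lambda_0,1]$.

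*Proof of Theorem 2(a).* Let $G$ be an $n$-vertex graph with no $K_t$ minor. Put $h=t-1$, $p=r/h\ge\mu$, $q=1-p$ and
$$\theta=\max\big\{2(1-\mu),\sqrt{\rho(\mu)}\big\}<1.$$

We first bound $c_r(U)$ for an anchored set $U$ with $|U|\ge t$. If $r=h$, then $c_r(U)=0$ by Lemma 4(a). So let $r<h$.

Every $r$-clique in $U$ lies in a maximal clique of $G[U]$, of order $t-j$ for some $2\le j\le t-r$. That clique lies in some $W\in\mathcal W_j$, and it is maximal in $G[W]$.

Fix $j$ and $W\in\mathcal W_j$. Let $R$ be the number of $r$-sets contained in a maximal clique of $G[W]$ of order $t-j$. Put $i=t-\omega(W)$. Then $2\le i\le j$, and (4) gives
$$|W|-\omega(W)\le2i+j^{2/3},\qquad|W|\le3t\le5h.$$

If $i\le j/2$, then (T4) and the inequality $\binom{t-j}{r}\le q^{j-1}\binom hr$ give
$$R\le2^{j+j^{2/3}}q^{j-1}\binom hr\le2\cdot2^{j^{2/3}}\theta^{j-1}\binom hr.$$

If $i>j/2$, then $2(i-1)\ge j-1$, and Lemma 9 gives
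$$R\le13\,q^{i-1}(1+p)^{2i+j^{2/3}}\binom hr\le52\cdot2^{j^{2/3}}\rho(p)^{i-1}\binom hr\le52\cdot2^{j^{2/3}}\theta^{j-1}\binom hr.$$

Summing over $j$ and $W$, we obtain $c_r(U)\le C'\binom hr$, where
$$C'=1+52\sum_{j\ge2}e^{C_0j^{3/4}}\,2^{j^{2/3}}\,\theta^{j-1}.$$
This constant is finite and depends only on $\mu$. The same bound holds trivially for every set of $t-1$ vertices.

Finally, apply Lemma 3 with $\kappa=t-2$. Since $\binom hr=\frac hr\binom{t-2}{r-1}\le2\binom{t-2}{r-1}$,
$$c_r(G)\le(n-t+2)\,C'\binom hr\le2C'F_{t,r}(n).\qquad∎$$

### 5.4 The lower bound

The building blocks below are among the Turán graphs considered in [7, 9]. We keep their number of non-edges fixed as $t$ grows.

*Proof of Theorem 2(b).* Fix $i\ge1$, and let $h=t-1$ be large. Let $J$ be $K_{h+i}$ with a matching of $2i$ edges removed. Its clique number is $h-i$. In a complete minor, the one-vertex branch sets form a clique. So every complete minor of $J$ has order at most $\frac12\big((h+i)+(h-i)\big)=h$.

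As $t\to\infty$, we have $\binom{h+i}{r}/\binom hr\to(1-\mu)^{-i}$. A uniformly random $r$-subset of $V(J)$ contains none of the $2i$ non-edges with probability tending to $(1-\mu^2)^{2i}$. Therefore
$$c_r(J)\Big/\binom hr\longrightarrow\rho(\mu)^i.$$

For $n\ge2t$, take
$$b=\left\lfloor\frac{n-h+i}{2i}\right\rfloor\ge\frac{n-h+1}{4i}$$
copies of $J$ and glue them along a common $(h-i)$-clique. Add isolated vertices to reach $n$ vertices. Gluing along a clique creates no $K_t$ minor, and the resulting graph has at least $b\big(c_r(J)-\binom hr\big)$ cliques of order $r$.

Since $F_{t,r}(n)\le(n-h+1)\binom hr$,
$$\liminf_{t\to\infty}\ \inf_{n\ge2t}\frac{f(n,t,r)}{F_{t,r}(n)}\ge\frac{\rho(\mu)^i-1}{4i}.$$
Here $\rho(\mu)>1$ and $i$ is arbitrary, so the ratio tends to infinity. ∎

## 6. A remaining question

Theorems 1 and 2 place the infimum of the admissible constants in Wood's conjecture between $(\sqrt5-1)/2$ and $1-10^{-15}$. We do not determine it. Can one take $C(\mu)=1$ in Theorem 2(a) for every $\mu>(\sqrt5-1)/2$?
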